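\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nz}{\mathbb{Z}_{\ge0}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\host}{K^{\mc S}_{\mb n}}
\newcommand{\pats}{K^{\mc S}_{\mc R}}
\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\cwsat}{c-wsat}
\DeclareMathOperator{\Sym}{Sym}
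\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\init}{in}

\title{Weak saturation of polymatroidal families\\ of tensor products of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\host$ be the vertex-colored hypergraph with color classes of sizes $n_1,\dots,n_d$ whose edges are the sets with color profile in $\mc S$. Terekhov bounded from below the colored weak saturation number of a family $\{K^{\mc S}_{\mb r}\}_{\mb r\in\mc R}$ in $\host$. He showed that his bound is exact when $\mc S$ or $\mb n-\mc R$ generates a box, and asked what happens in general.

We strengthen both parts of his theorem. In particular, we determine the number whenever $\mc S$ and $\mb n-\mc R$ generate polymatroids, at least one of which is linear. The main tool is a sharp skew two families theorem for a pair of matroids. As an application, we find the uncolored weak saturation number of a complete $d$-partite $k$-uniform hypergraph in a complete $d$-partite host: exactly when the parts of the pattern differ in size by at most one, and asymptotically for all patterns.

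For unrestricted $\mc S$ and $\mc R$, we show that it is NP-hard to compute the number, and even to decide whether Terekhov's bound is attained.
\end{abstract}

\section{Introduction}

Weak saturation, introduced by Bollob\'as~\cite{Bol}, asks how few edges are needed to start a bootstrap process that fills a hypergraph. A spanning subhypergraph of a host $G$ is \emph{weakly $H$-saturated} if the remaining edges of $G$ can be inserted in some order so that each completes a copy of the pattern $H$. The least size of such a subhypergraph is $\wsat(G,H)$. Most of the known exact values rest on linear algebra. They include the values for cliques~\cite{Lov,Fra,Kal,Alon} and for several multipartite and layered hypergraphs~\cite{Alon,Pik,BBMR,MS,BTT}. Terekhov~\cite{Ter} recently placed many of these results in the following common setting.

\begin{definition}
Let $\mb n\in\Nz^d$, and let $N$ be the disjoint union of color classes $N_1,\dots,N_d$ with $|N_i|=n_i$. The \emph{profile} of $W\subseteq N$ is the vector $(|W\cap N_i|)_{i\in[d]}$. For a finite non-empty $\mc S\subseteq\Nz^d$, the hypergraph $\host$ has vertex set $N$, and its edges are the sets with profile in $\mc S$.
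\end{definition}

A single profile gives a tensor product of cliques. The $0/1$ vectors with $k$ ones give the complete $d$-partite $k$-uniform hypergraph $K^k_{n_1,\dots,n_d}$.

\begin{definition}
Let $\mc R\subseteq\Nz^d$ be finite and non-empty. The \emph{colored weak saturation number} $\cwsat(\host,\pats)$ is the least size of a set of edges of $\host$ to which the other edges can be added one by one under this rule: the new edge lies in a vertex set with profile in $\mc R$, and it is the only edge of $\host$ still missing from that set.
\end{definition}

Patterns that do not fit into the host play no role. So, keeping the hypothesis of~\cite{Ter}, we assume throughout that
\begin{equation}\label{eq:standing}
\mb s\le\mb r\le\mb n\qquad\text{for all }\mb s\in\mc S\text{ and }\mb r\in\mc R.
\end{equation}
The main theorem of~\cite{Ter} states that
\begin{equation}\label{eq:terekhov}
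\cwsat(\host,\pats)\ge |E(\host)|-q(\mb n,\mc S,\mc R),
\end{equation}
where $q$ is an explicit sum recalled in Section~\ref{sec:main}. It also states that equality holds if $\mc S$ has a greatest element or $\mc R$ has a least element. In other words, equality holds if one of the down-sets $\dn\mc S$ and $\dn(\mb n-\mc R)$ is a box. Terekhov observed that \eqref{eq:terekhov} can be strict, and he asked for the true value and for the conditions of equality.

We find the true value for a large class of families in which neither down-set needs to be a box.

\begin{definition}
A \emph{polymatroid} on a finite set $J$ is a set
\[P=\{\mb a\in\Nz^J\mid \mb a(X)\le f(X)\text{ for all }X\subseteq J\},\]
where the \emph{rank function} $f:2^J\to\Nz$ is non-decreasing and submodular, and $f(\emptyset)=0$. It is \emph{linear} if $f(X)=\dim\sum_{i\in X}U_i$ for some subspaces $U_i$ of a vector space over some field.
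\end{definition}

\begin{definition}
Let $P$ and $Q$ be polymatroids on $J$ with rank functions $f$ and $g$, and put $m=g(J)$. For a chain $\mc X$ of non-empty proper subsets of $J$, let $w(\mc X)$ be the number of $\mb z\in\Nz^m$ such that
\[z_1+\dots+z_m\le f(J)\qquad\text{and}\qquad z_1+\dots+z_{m-g(J\setminus X)}>f(X)\quad\text{for all }X\in\mc X.\]
Summing over all such chains, including the empty one, set
\[\Phi(P,Q)=\sum_{\mc X}(-1)^{|\mc X|}\,w(\mc X).\]
\end{definition}

\begin{theorem}\label{thm:poly}
Assume \eqref{eq:standing}. If $P=\dn\mc S$ and $Q=\dn(\mb n-\mc R)$ are polymatroids and at least one of them is linear, then
\[\cwsat(\host,\pats)=\sum_{\mb s\in\mc S}\prod_{i\in[d]}\binom{n_i}{s_i}-\Phi(P,Q).\]
\end{theorem}

The set $\dn(\mb n-\mc R)$ is a polymatroid whenever $\mc R$ is M-convex~\cite{Mur}. This means that for $\mb r,\mb r'\in\mc R$ with $r_i>r'_i$ there is a $j$ with $r_j<r'_j$ and $\mb r-\mb e_i+\mb e_j\in\mc R$. For example, Theorem~\ref{thm:poly} treats every M-convex family of patterns in $K^k_{n_1,\dots,n_d}$, whereas Bulavka, Tancer, and Tyomkyn~\cite{BTT} treated a single pattern. It also explains the example of~\cite{Ter} in which \eqref{eq:terekhov} is strict; see Example~\ref{ex}.

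The core of the proof is a statement about set pairs. A sequence $(A_t,C_t)_{t\in[L]}$ of pairs of sets is \emph{skew} if $A_t\cap C_t=\emptyset$ for all $t$, and $A_t\cap C_{t'}\ne\emptyset$ whenever $t'<t$.

\begin{theorem}\label{thm:matroids}
Let $M$ be a matroid on a finite set $E$, and let $(\ell_e)_{e\in E}$ be non-zero vectors spanning a vector space $U$. Consider skew sequences in which every $A_t$ is independent in $M$ and every $(\ell_e)_{e\in C_t}$ is linearly independent. The maximum length of such a sequence is the dimension of
\[Z(M)=\spann\Big\{\prod_{e\in A}\ell_e\ \Big|\ A\text{ is independent in }M\Big\}\subseteq\Sym U.\]
\end{theorem}

Two uniform matroids give the skew two families theorem~\cite{Lov,Fra,Kal}. Direct sums of uniform matroids over a common partition give Alon's version~\cite{Alon}.

We next turn to the uncolored number $\wsat(K^k_{n_1,\dots,n_d},K^k_{r_1,\dots,r_d})$. It is known for $k=d$~\cite{MS,Ter} and for $r_1=\dots=r_d$~\cite{BTT}. The following theorem concerns unequal parts and arbitrary $k$.

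\begin{theorem}\label{thm:uncolored}
Let $2\le k\le d$ and $1\le r_1\le\dots\le r_d$.
\begin{enumerate}
\item[(a)] Suppose that $p$ of the $r_i$ equal $t+1$ and the others equal $t$, where $0<p<d$. If all $n_i\ge t+1$, then $\wsat(K^k_{n_1,\dots,n_d},K^k_{r_1,\dots,r_d})$ equals
\[\sum_{\substack{X\subseteq[d]\\|X|=k}}\prod_{i\in X}n_i-\sum_{\substack{X\subseteq[d]\\|X|\le k}}\Bigg(\sum_{j=0}^{k-|X|}\binom{\min\{d-|X|,\ d-p+j-1\}}{j}\Bigg)\prod_{i\in X}(n_i-t-1).\]
\item[(b)] For arbitrary fixed $r_1,\dots,r_d$ and $n\to\infty$,
\[\wsat(K^k_{n,\dots,n},K^k_{r_1,\dots,r_d})=\binom d{k-1}(r_1+\dots+r_{d-k+1}-1)\,n^{k-1}+O(n^{k-2}).\]
\end{enumerate}
\end{theorem}

In part (b), the bound \eqref{eq:terekhov} yields only $(d-k+1)r_1$ in place of $r_1+\dots+r_{d-k+1}$. So the improvement is already visible in the leading term.

Finally, unless $\mathrm P=\mathrm{NP}$, neither of Terekhov's two questions has an efficiently computable answer for unrestricted families.

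\begin{theorem}\label{thm:hard}
Given $\mc S$ and $\mc R$ as lists, it is NP-hard to decide whether equality holds in \eqref{eq:terekhov}, and it is NP-hard to compute $\cwsat(\host,\pats)$. Both statements hold even when $\mb n=(2,\dots,2)$ and $\host$ is a graph.
\end{theorem}

For arbitrary host graphs and a fixed pattern, hardness of weak saturation was proved by Tancer and Tyomkyn~\cite{TT} and by Chen and Xie~\cite{CX}.

\paragraph{Proof Strategy}
We translate weak saturation into a problem about skew sequences. We bound their length by evaluating products of linear forms at intersections of generic hyperplanes, in the manner of Lov\'asz~\cite{Lov} and Frankl~\cite{Fra}. This is combined with resultants, which Blokhuis~\cite{Blo} used for set pairs. The main new step is the matching construction. We run the greedy algorithm of $M$ on generically shifted weightings of the vectors $\ell_e$. The sets that it can return index a basis of $Z(M)$, and the ties at extreme weightings supply the sets $C_t$.

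Spaces such as $Z(M)$ have been studied in the theory of power ideals~\cite{AP}. Their dimensions can also be obtained from the vanishing theorem of Eur, Fink, and Larson~\cite{EFL} and the Euler characteristic formula of~\cite{LLPP}; see Crowley and Larson~\cite{CL}. We give an elementary proof, because the construction needs our particular basis. That basis is close in spirit to the tropical initial degeneration of~\cite{EFL}. Our weightings form a version of the Bergman fan~\cite{AK}, and we exploit its tropical convexity~\cite{DS}. The expansion over chains follows Derksen and Fink~\cite{DF}, and similar alternating sums of lattice path counts occur in~\cite{FSS}. Polymatroids on the edge set of the host appear in~\cite{Ter2} for a different purpose.

\paragraph{Paper Structure}
Section~\ref{sec:main} states the general result, Theorem~\ref{thm:main}, which contains both Theorem~\ref{thm:poly} and the main theorem of~\cite{Ter}. Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two bounds in Theorem~\ref{thm:main}, and Theorem~\ref{thm:matroids} along the way. Theorems~\ref{thm:uncolored} and~\ref{thm:hard} are proved in Sections~\ref{sec:uncolored} and~\ref{sec:hard}. Section~\ref{sec:conclusion} lists what remains open.

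\paragraph{Notation}
Vectors are compared coordinatewise, and $\vee$ is the coordinatewise maximum. We write $x(A)=\sum_{e\in A}x_e$, and $1_A$ is the indicator of $A$. The set $\dn\mc S$ consists of the vectors in $\Nz^d$ lying below some element of $\mc S$. We put $N_X=\bigcup_{i\in X}N_i$ and $\ell^A=\prod_{e\in A}\ell_e$. For a matroid $M$, the notation $A\in M$ means that $A$ is independent.

\section{Main Theorem}\label{sec:main}

Let $\kappa(a,c)$ be the number of partitions whose diagram has exactly $a$ rows and $c$ columns. Thus $\kappa(0,0)=1$, $\kappa(a,c)=\binom{a+c-2}{a-1}$ for $a,c\ge1$, and $\kappa(a,c)=0$ otherwise. For vectors, put $\kappa(\mb a,\mb c)=\prod_i\kappa(a_i,c_i)$. We have
\begin{equation}\label{eq:kappa}
\sum_{c=0}^{b}\kappa(a,c)=\binom{a+b-1}{a},
\end{equation}
where the right side is read as $1$ for $a=0$. By \eqref{eq:kappa} and inclusion--exclusion over $\mc R$, the quantity defined in~\cite{Ter} is
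\[q(\mb n,\mc S,\mc R)=\sum_{\mb a\in\dn\mc S}\ \sum_{\mb c\in\dn(\mb n-\mc R)}\kappa(\mb a,\mb c).\]

Fix a partition $[d]=I\cup J$, in which either part may be empty. For a down-set $\mc A\subseteq\Nz^d$, let $\mc A_I$ be its projection to $\Nz^I$. For $\mb a\in\mc A_I$, let $\mc A[\mb a]=\{\mb a'\in\Nz^J\mid(\mb a,\mb a')\in\mc A\}$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}, and let $\mc A$ and $\mc C$ be the sets $\dn\mc S$ and $\dn(\mb n-\mc R)$, taken in either order. Let $Q\supseteq\mc C[\mb0]$ be a linear polymatroid on $J$. For each $\mb a\in\mc A_I$, let $P_{\mb a}\supseteq\mc A[\mb a]$ be a polymatroid on $J$. Then
\begin{equation}\label{eq:main}
\cwsat(\host,\pats)\ge|E(\host)|-\sum_{\mb a\in\mc A_I}\sum_{\mb c\in\mc C_I}\kappa(\mb a,\mb c)\,\Phi(P_{\mb a},Q).
\end{equation}
Equality holds if $\mc C_I$ has a greatest element, $\mc C=\mc C_I\times Q$, and $\mc A[\mb a]=P_{\mb a}$ for all $\mb a\in\mc A_I$.
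\end{theorem}

For $J=\emptyset$ we have $\Phi=1$, and we recover \eqref{eq:terekhov} together with both of its cases of equality. For $I=\emptyset$ we obtain Theorem~\ref{thm:poly}, because $\Phi(P,Q)=\Phi(Q,P)$.

To check this symmetry, encode $\mb z$ as the word $\mathsf a^{z_1}\mathsf c\cdots\mathsf a^{z_m}\mathsf c\,\mathsf a^{f(J)-z_1-\dots-z_m}$. The condition for $X$ says that letter $\mathsf a$ number $f(X)+1$ precedes letter $\mathsf c$ number $g(J)-g(J\setminus X)$. Reversing the word turns this into the condition for $J\setminus X$ with $f$ and $g$ exchanged.

\begin{example}\label{ex}
Let $\mc S=\{(1,0),(0,1)\}$, $\mc R=\{(2,1),(1,2)\}$, and $n_1,n_2\ge2$. Both down-sets are linear polymatroids, with $f(J)=1$ and $g(J)=n_1+n_2-3$. Only the empty chain contributes, so $\Phi=n_1+n_2-2$. Theorem~\ref{thm:poly} gives the correct value $2$, while \eqref{eq:terekhov} gives $1$.
\end{example}

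\section{Preliminaries}\label{sec:prelim}

\subsection{Skew Sequences}

For down-sets $\mc A,\mc C\subseteq\Nz^d$, let $L(\mc A,\mc C)$ be the maximum length of a skew sequence of subsets of $N$ in which the $A_t$ have profiles in $\mc A$ and the $C_t$ have profiles in $\mc C$. Reversing a sequence and swapping the sets in each pair shows that $L(\mc A,\mc C)=L(\mc C,\mc A)$. The following translation is standard~\cite{Alon,MS}.

\begin{lemma}\label{lem:skew}
Under \eqref{eq:standing}, $\cwsat(\host,\pats)=|E(\host)|-L(\dn\mc S,\dn(\mb n-\mc R))$.
\end{lemma}

\begin{proof}
Suppose that a process adds the edge $A_t$ at step $t$ by using the vertex set $W_t$. For $t'<t$ the edge $A_t$ is still missing after step $t'$, so $A_t\not\subseteq W_{t'}$. Hence the pairs $(A_t,N\setminus W_t)$ form a skew sequence.

Conversely, take a skew sequence. By \eqref{eq:standing}, we can enlarge $C_t$ outside $A_t$ until its profile lies in $\mb n-\mc R$. We can then enlarge $A_t$ outside $C_t$ until its profile lies in $\mc S$. The sequence stays skew, so the edges $A_t$ are distinct. Delete them from $\host$ and add them back in order. At step $t$, the only missing edge inside $N\setminus C_t$ is $A_t$.
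\end{proof}

\subsection{Matroids and Polymatroids}

We use the following standard facts; see~\cite{Sch}. Write $\Pi(M)$ for the convex hull of the vectors $1_A$ with $A\in M$.

\begin{enumerate}
\item[(M1)] Each edge of $\Pi(M)$ at $1_A$ leads to a set of the form $A-i$, $A+e$, or $A-i+e$. So, for any real weights, $A\in M$ has maximum weight if and only if no independent set of these forms is heavier. It is the only such set if and only if all of them are lighter.
\item[(M2)] For two matroids on the same set, all vertices of $\Pi(M)\cap\Pi(M')$ are integral (Edmonds).
\item[(M3)] If $P$ is a polymatroid on $J$ with rank function $f$, then the subsets of $N_J$ with profile in $P$ form a matroid $M_P$. Its polytope consists of the $x\in[0,1]^{N_J}$ with $x(N_X)\le f(X)$ for all $X\subseteq J$.
\item[(M4)] Let $Q$ be represented by subspaces $U_i$, over a field that we may take to be infinite. Choose generic $\ell_v\in U_i$ for $v\in N_i$. Then $(\ell_v)_{v\in C}$ is linearly independent if and only if the profile of $C$ lies in $Q$ (Rado).
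\end{enumerate}

In the setting of (M4), let $g$ be the rank function of $Q$, put $U=\sum_iU_i$, and define
\[Z(P)=\sum_{\mb a\in P}\ \prod_{i\in J}\Sym^{a_i}U_i\subseteq\Sym U.\]

\begin{lemma}\label{lem:generic}
Given $j+m-1$ vectors in general position in a space $V$ of dimension $m\ge1$, the products of $j$ distinct ones form a basis of $\Sym^jV$. Consequently, $Z(M_P)=Z(P)$ if $|N_i|\ge f(\{i\})+g(\{i\})$ for every $i$ with $U_i\ne0$.
\end{lemma}

\begin{proof}
Regard the vectors as linear functions on $V^*$. For each $j$-set $A$, the other $m-1$ functions have a common non-zero root. At this root, $\ell^A$ is the only product that does not vanish. So the products are independent, and their number is $\dim\Sym^jV$. For the second claim, apply this in each $U_i$.
\end{proof}

Colors with $U_i=0$ contribute nothing to $Z(P)$. We discard their vertices whenever the vectors $\ell_v$ are required to be non-zero.

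\subsection{Admissible Weightings}\label{subsec:weights}

Let $M$, $E$, $(\ell_e)$, and $U$ be as in Theorem~\ref{thm:matroids}. Call $y\in\R_{\ge0}^E$ \emph{admissible} if
\[y_e\le\max_{c\in C}y_c\qquad\text{whenever }\ell_e\in\spann\{\ell_c\mid c\in C\}.\]
Equivalently, no space $U_\tau=\spann\{\ell_e\mid y_e\le\tau\}$ contains a vector $\ell_e$ with $y_e>\tau$. Admissibility depends only on the relative order of the coordinates. The set $Y$ of admissible vectors is a finite union of closed polyhedral cones.

Fix $u\in\R^E_{>0}$ such that $1$ and the numbers $u_e$ are linearly independent over $\Q$. Put
\[h(y)=\max_{A\in M}\big(y(A)-u(A)\big),\]
and call $A$ \emph{optimal at $y$} if it attains this maximum. For $A\in M$, let $Y_A$ be the set of $y\in Y$ at which $A$ is optimal. Let $Y_A^\circ$ be the set of $y\in Y$ at which $A$ is the only optimal set. Define
\[\mc D(M)=\{A\in M\mid Y_A\ne\emptyset\}.\]
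Let $T$ be a positive integer such that $Y_A$ meets $[0,T]^E$ for all $A\in\mc D(M)$.

\begin{lemma}\label{lem:convex}
For $A\in\mc D(M)$, the set $Y_A\cap[0,T]^E$ has a greatest element $y^A$ and is contractible. Any two points of $Y_A^\circ$ are joined by a path in $Y_A^\circ$.
\end{lemma}

\begin{proof}
Write $\omega=y-u$. By (M1), $Y_A$ is cut out of $Y$ by the following inequalities, where $i\in A$ and $e\notin A$:
\begin{equation}\label{eq:local}
\omega_i\ge0,\qquad\omega_e\le0\ \text{ if }A+e\in M,\qquad\omega_e\le\omega_i\ \text{ if }A-i+e\in M.
\end{equation}
The strict inequalities define $Y_A^\circ$. Therefore each of $Y$, $Y_A$, and $Y_A^\circ$ is closed under the operation $(y,y')\mapsto y\vee(y'-\lambda1_E)$ for every $\lambda\ge0$.

Taking $\lambda=0$ and using compactness, we obtain $y^A$. As $\lambda$ decreases to $0$, the point $y\vee(y'-\lambda1_E)$ moves continuously from $y$ to $y\vee y'$. This gives the paths, and with $y'=y^A$ it gives the contraction.
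\end{proof}

Each $y\in Y$ defines a degree on $\Sym U$. Choose among the $\ell_e$ a basis of $U$ that contains a basis of every $U_\tau$, and call it \emph{adapted} to $y$. Give each basis vector $\ell_e$ the degree $y_e$. Let $\deg_yp$ be the resulting degree of a polynomial $p$, with $\deg_y0=-\infty$.

The polynomials with $\deg_yp\le\tau$ are spanned by the products $\ell_{e_1}\cdots\ell_{e_j}$ with $y_{e_1}+\dots+y_{e_j}\le\tau$. So $\deg_y$ does not depend on the basis, and neither does the leading form $\init_yp$ in the associated graded polynomial ring. Admissibility gives $\deg_y\ell_e=y_e$ for every $e$, and hence $\deg_y\ell^A=y(A)$. One basis is adapted to all $y\in Y$ whose coordinates weakly follow a given order. Thus, for $p\ne0$, the function $y\mapsto\deg_yp$ is continuous and piecewise linear.

\section{Lower Bound in Theorem~\ref{thm:main}}\label{sec:lower}

\subsection{A Basis of Products}

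\begin{proposition}\label{prop:basis}
The products $\ell^A$ with $A\in\mc D(M)$ form a basis of $Z(M)$.
\end{proposition}

\begin{proof}
For $0\ne p\in Z(M)$, put $G_p(y)=\deg_yp-h(y)$. For $A\in M$ we have $G_{\ell^A}\le u(A)$, with equality exactly on $Y_A$. Hence $G_p$ is bounded above on $Y$. Being piecewise linear, it attains its maximum $\nu(p)$. Put $\nu(0)=-\infty$.

We have $\nu(p+p')\le\max\{\nu(p),\nu(p')\}$, and $\nu$ is unchanged by non-zero scalars. The values $\nu(\ell^A)=u(A)$ for $A\in\mc D(M)$ are distinct, so these products are linearly independent. It remains to show that they span. Fix $p\ne0$.

\emph{Step 1: $G_p$ has a maximum point at which the optimal set is unique.}
Let $y$ be any maximum point. Let $E_1,\dots,E_l$ be the level sets of $y$ with positive values, and put $\pi(x)=(x(E_1),\dots,x(E_l))$. For small $\delta\in\R^l$, the vector $y_\delta=y+\sum_j\delta_j1_{E_j}$ is admissible and has the same adapted basis as $y$. Let $F$ be the face of $\Pi(M)$ spanned by the sets optimal at $y$. Choose a monomial of $\init_yp$, and let $b_j$ be its total exponent in the basis vectors from $E_j$. Then
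\[h(y_\delta)=h(y)+\max_{x\in F}\delta\cdot\pi(x),\qquad\deg_{y_\delta}p\ge\deg_yp+\delta\cdot b.\]
Since $y$ is a maximum point, $\delta\cdot b\le\max_{x\in F}\delta\cdot\pi(x)$ for all $\delta$. Hence $b\in\pi(F)$.

Let $M'$ be the partition matroid defined by $|A\cap E_j|\le b_j$ for $j\in[l]$. The set $\{x\in F\mid\pi(x)=b\}$ is a non-empty face of $\Pi(M)\cap\Pi(M')$. By (M2), it contains $1_A$ for some set $A$ that is optimal at $y$.

The map $\pi$ is injective on $F$. Otherwise some non-zero rational vector $z$ parallel to $F$ has $\pi(z)=0$. Then $y\cdot z=0$ and $(y-u)\cdot z=0$, so $u\cdot z=0$, contrary to the choice of $u$. Thus there is a small $\delta$ for which $\delta\cdot\pi$ is maximized on $F$ only at $1_A$. At $y_\delta$ the set $A$ is the only optimal set, and $G_p(y_\delta)\ge G_p(y)$.

\emph{Step 2: if $y\in Y_A^\circ$ is a maximum point of $G_p$, then $\init_yp=c\init_y\ell^A$ for a scalar $c\ne0$.}
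Near $y$ we have $h(y')=y'(A)-u(A)$. Adding a small $\eps>0$ to all coordinates increases $h$ by $\eps|A|$. It increases $\deg_yp$ by $\eps$ times the ordinary degree of $\init_yp$. So that ordinary degree is at most $|A|$.

Now take $e\in A$, and note that $y_e>u_e>0$. Let $\Gamma$ consist of the $e'$ for which $\init_y\ell_{e'}$ is proportional to $\init_y\ell_e$. These are the elements with $y_{e'}=y_e$ whose vectors lie in the span of $\ell_e$ and the vectors of smaller weight. Hence $y-\eps1_\Gamma$ is admissible for small $\eps>0$. A basis that contains $\ell_e$ and is adapted to $y$ is also adapted to $y-\eps1_\Gamma$.

Passing to $y-\eps1_\Gamma$ decreases $h$ by $\eps|A\cap\Gamma|$. It decreases $\deg_yp$ by $\eps\mu$, where $\mu$ is the multiplicity of $\init_y\ell_e$ as a factor of $\init_yp$. Therefore $\mu\ge|A\cap\Gamma|$. This holds for every $e\in A$, so $\init_y\ell^A$ divides $\init_yp$. The bound on the degree finishes Step 2.

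\emph{Step 3: reduction.}
By Steps 1 and 2, $\nu(p)=u(A)$ for some $A\in\mc D(M)$, and $G_p$ attains this value on $Y_A^\circ$. The set $A$ is determined by $\nu(p)$.

The maximum points of $G_p$ in $Y_A^\circ$ form a closed subset of $Y_A^\circ$. They also form an open subset. Indeed, the inequality $\deg_y(p-c\ell^A)<y(A)$ from Step 2 persists near such a point, and it implies $G_p=u(A)$ there. By Lemma~\ref{lem:convex}, we conclude that
\begin{equation}\label{eq:everywhere}
\nu(p)=u(A)\quad\text{implies}\quad\deg_yp=y(A)\ \text{ for all }y\in Y_A^\circ.
\end{equation}
Fix $y\in Y_A^\circ$, take $c$ from Step 2, and put $p'=p-c\ell^A$. Then $\nu(p')\le u(A)$ and $\deg_yp'<y(A)$. By \eqref{eq:everywhere} applied to $p'$, we get $\nu(p')<\nu(p)$. Since $\nu$ takes finitely many values, repeating this reduction writes $p$ as a combination of the required products.
\end{proof}

\subsection{The Size of the Basis}

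We use the Euler characteristic $\chi$. It extends to a linear functional on the span of the indicator functions of compact polyhedra, that is, of finite unions of polytopes.

\begin{lemma}\label{lem:valuation}
Let $M_1,\dots,M_l$ be matroids on $E$. If $\sum_jc_j1_{\Pi(M_j)}=0$, then $\sum_jc_j\dim Z(M_j)=0$.
\end{lemma}

\begin{proof}
Use the same $u$ and $T$ for all the matroids. Fix $A\subseteq E$ and $y\in Y$, and consider the polytope
\[B_\eps=\{x\in\R^E\mid\|x-1_A\|_\infty\le\sqrt\eps,\ (y-u)\cdot(x-1_A)=\eps\}.\]
For small $\eps>0$, it meets $\Pi(M_j)$ exactly when $A$ is independent in $M_j$ but not optimal at $y$. So the indicator of the event ``$A$ is optimal at $y$ in $M_j$'' equals $1_{\Pi(M_j)}(1_A)-\chi(\Pi(M_j)\cap B_\eps)$. This expression is linear in $1_{\Pi(M_j)}$.

It follows that $\sum_jc_j1_{Y_A(M_j)}=0$, where $Y_A(M_j)=\emptyset$ for $A\notin M_j$. Restrict this identity to $[0,T]^E$, apply $\chi$, and sum over $A$. Lemma~\ref{lem:convex} gives $\sum_jc_j|\mc D(M_j)|=0$, and Proposition~\ref{prop:basis} completes the proof.
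\end{proof}

\begin{proposition}\label{prop:dimension}
If the subspaces $U_i$ represent $Q$, then $\dim Z(P)=\Phi(P,Q)$ for every polymatroid $P$ on $J$.
\end{proposition}

\begin{proof}
The space $Z(P)$ does not depend on the sizes of the color classes. So we may take these large enough for Lemma~\ref{lem:generic} to apply to all polymatroids below. For a chain $\mc Y$ of non-empty proper subsets of $J$, let $P_{\mc Y}$ be the polymatroid defined only by $\mb a(J)\le f(J)$ and by $\mb a(X)\le f(X)$ for $X\in\mc Y$. These constraints are nested, so together with $x\in[0,1]^{N_J}$ they also define $\Pi(M_{P_{\mc Y}})$.

We first compute $\dim Z(P_{\mc Y})$. Choose a basis $x_1,\dots,x_m$ of $U$ from $\bigcup_iU_i$ as follows: for each $X\in\mc Y$, the last $g(J\setminus X)$ vectors are taken from subspaces $U_i$ with $i\notin X$ and span their sum. Every earlier basis vector then comes from a subspace $U_i$ with $i\in X$. Hence $Z(P_{\mc Y})$ is spanned by the monomials $x^{\mb z}$ with
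\begin{equation}\label{eq:nested}
z_1+\dots+z_m\le f(J),\qquad z_1+\dots+z_{m-g(J\setminus X)}\le f(X)\quad\text{for all }X\in\mc Y.
\end{equation}

Next, we claim that
\begin{equation}\label{eq:expansion}
1_{\Pi(M_P)}=\sum_{\mc X}(-1)^{|\mc X|}\sum_{\mc Y\subseteq\mc X}(-1)^{|\mc Y|}\,1_{\Pi(M_{P_{\mc Y}})}.
\end{equation}
Both sides vanish unless $x\in[0,1]^{N_J}$ and $x(N_J)\le f(J)$. For such $x$, let $\mc V$ be the family of sets on which $\varphi(X)=x(N_X)-f(X)$ is positive. The right side of \eqref{eq:expansion} is the sum of $(-1)^{|\mc X|}$ over the chains in $\mc V$. It equals $1$ if $\mc V$ is empty.

Otherwise, let $X^*$ maximize $\varphi$. By supermodularity, $\varphi(X\cup X^*)\ge\varphi(X)$ for all $X$. So $X\mapsto X\cup X^*$ is an order-preserving map of $\mc V$ to itself with $X\subseteq X\cup X^*\supseteq X^*$. Thus the order complex of $\mc V$ is contractible~\cite{Bjo}, and the sum is $0$. By (M3), this proves \eqref{eq:expansion}.

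Now apply Lemmas~\ref{lem:generic} and~\ref{lem:valuation} to \eqref{eq:expansion}. By \eqref{eq:nested} and inclusion--exclusion, the inner sum becomes $w(\mc X)$.
\end{proof}

\subsection{The Rank Bound}\label{subsec:rank}

Adjoin to the ground field an indeterminate $\alpha_e$ for each element $e$ of the ground set, and regard $\Sym U$ as a ring of polynomial functions. Put
\[F_A=\prod_{e\in A}(\ell_e-\alpha_e).\]
If $(\ell_e)_{e\in C}$ is linearly independent, choose a point $\xi_C$ with $\ell_e(\xi_C)=\alpha_e$ for all $e\in C$, whose coordinates involve only the $\alpha_e$ with $e\in C$. Then $F_A(\xi_C)\ne0$ if and only if $A\cap C=\emptyset$. For $A\in M$, the polynomial $F_A$ lies in $Z(M)$ with scalars extended.

For a skew sequence as in Theorem~\ref{thm:matroids}, the matrix $(F_{A_t}(\xi_{C_{t'}}))$ is therefore triangular with non-zero diagonal. So the sequence has length at most $\dim Z(M)$.

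\begin{proof}[Proof of \eqref{eq:main}]
By Lemma~\ref{lem:skew}, it suffices to show that
\begin{equation}\label{eq:Lbound}
L(\mc A,\mc C)\le\sum_{\mb a\in\mc A_I}\sum_{\mb c\in\mc C_I}\kappa(\mb a,\mb c)\,\Phi(P_{\mb a},Q).
\end{equation}
Choose vectors $\ell_v$ for $v\in N_J$ as in (M4), and take a skew sequence of length $L$. Each $C_t\cap N_J$ has profile in $Q$, so its vectors are linearly independent. Consider the $L\times L$ matrix
\[H_{t,t'}=F_{A_t\cap N_J}(\xi_{C_{t'}\cap N_J})\ \prod_{i\in I}\ \prod_{v\in A_t\cap N_i}\ \prod_{v'\in C_{t'}\cap N_i}\Big(1-\frac{\alpha_v}{\alpha_{v'}}\Big).\]
An entry vanishes exactly when $A_t\cap C_{t'}\ne\emptyset$. Hence $H$ has rank $L$.

The dual Cauchy identity~\cite[Section I.4]{Mac} states that $\prod_{v,v'}(1+x_vy_{v'})=\sum_\lambda s_\lambda(x)s_{\lambda'}(y)$. Here $\lambda'$ is the conjugate partition, and the Schur polynomial $s_\lambda$ is zero if $\lambda$ has more rows than there are variables. Applying the identity in each color $i\in I$, we write $H$ as a sum of matrices indexed by tuples of partitions $(\lambda^i)_{i\in I}$. Each summand arises from the matrix $(F_{A_t\cap N_J}(\xi_{C_{t'}\cap N_J}))$ by scaling its rows and columns.

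Suppose that $\lambda^i$ has $a_i$ rows and $c_i$ columns. Row $t$ of the corresponding summand is zero unless $|A_t\cap N_i|\ge a_i$ for all $i\in I$. Column $t'$ is zero unless $|C_{t'}\cap N_i|\ge c_i$ for all $i\in I$. So the summand vanishes unless $\mb a\in\mc A_I$ and $\mb c\in\mc C_I$.

In every non-zero row, $A_t\cap N_J$ has profile in $\mc A[\mb a]\subseteq P_{\mb a}$, and thus $F_{A_t\cap N_J}\in Z(P_{\mb a})$. By Proposition~\ref{prop:dimension}, the summand has rank at most $\Phi(P_{\mb a},Q)$. There are $\kappa(\mb a,\mb c)$ tuples with given $\mb a$ and $\mb c$, and \eqref{eq:Lbound} follows.
\end{proof}

\section{Upper Bound in Theorem~\ref{thm:main}}\label{sec:upper}

\subsection{The Construction for Two Matroids}

We return to the notation of Subsection~\ref{subsec:weights}. For $A\in\mc D(M)$, define
\[C_A=\{e\in E\setminus A\mid e\text{ belongs to a set that is optimal at }y^A\}.\]

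\begin{lemma}\label{lem:indep}
The vectors $\ell_e$ with $e\in C_A$ are linearly independent.
\end{lemma}

\begin{proof}
Write $y=y^A$, and suppose that $y$ takes exactly $l$ distinct values in the open interval $(0,T)$. Each of these values is taken on $C_A$. Otherwise, every optimal set meets the corresponding level set inside $A$. Raising that level set slightly would then keep $y$ admissible and $A$ optimal, contrary to the maximality of $y^A$.

Let $e\in C_A$. The face of optimal sets has an edge at $1_A$ along which coordinate $e$ increases. By (M1), either $y_e=u_e$, or $y_e-y_i=u_e-u_i$ for some $i\in A$. Choose one such equation for each $e\in C_A$. The right sides, together with $T$, are linearly independent over $\Q$. The left sides lie in the $\Q$-span of $T$ and the $l$ values. Hence $|C_A|\le l$.

It follows that $y$ is injective on $C_A$. In a linear dependence among the vectors of $C_A$, the vector of largest weight would lie in the span of vectors of smaller weight. This is impossible because $y$ is admissible.
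\end{proof}

\begin{lemma}\label{lem:order}
If $A,B\in\mc D(M)$ and $B\cap C_A=\emptyset$, then $y^B\le y^A$. If moreover $y^B=y^A$, then $B\subseteq A$.
\end{lemma}

\begin{proof}
If $y^B=y^A$, then $B\setminus A\subseteq C_A$ by definition, which gives the second claim.

For the first claim, suppose that $\lambda=\max_e(y^B_e-y^A_e)$ is positive, and let $X$ be the set where this maximum is attained. We find an element of $B\cap C_A$. Put $\omega=y^A-u$ and $\omega'=y^B-u$. For small $\eps>0$,
\[y^A+\eps1_X=y^A\vee\big(y^B-(\lambda-\eps)1_E\big)\in Y\cap[0,T]^E.\]
By the maximality of $y^A$, one of the inequalities \eqref{eq:local} fails at this point. So there is $c\in X\setminus A$ such that either
\begin{itemize}
\item $A+c\in M$ and $\omega_c=0$, or
\item $A-i+c\in M$ and $\omega_c=\omega_i$ for some $i\in A\setminus X$.
\end{itemize}
Put $\theta=\omega_c\ge0$ and
\[W=\{e\in E\mid\omega_e>\theta\}\cup\{e\in X\mid\omega_e=\theta\}.\]
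In the second case $i\notin W$. So in both cases $A\cap W$ does not span $c$ in $M$.

The set $W'=\{e\mid\omega'_e\ge\theta+\lambda\}$ contains $c$ and is contained in $W$. Since $B$ has maximum $\omega'$-weight and $\theta+\lambda>0$, the inequalities \eqref{eq:local} for $B$ show that $B\cap W'$ spans $W'$. Thus $B\cap W$ spans $c$. Consequently, some $e\in B\cap W$ is not spanned by $A\cap W$. In particular, $e\notin A$.

If $A+e\in M$, then $A+e$ is optimal at $y^A$, because $\omega_e\ge\theta\ge0$. Otherwise, the circuit in $A+e$ contains an element $i'\in A\setminus W$. Then $\omega_{i'}\le\theta\le\omega_e$, so $A-i'+e$ is optimal at $y^A$. In either case $e\in B\cap C_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroids}]
The upper bound on the length was proved in Subsection~\ref{subsec:rank}. For the construction, list the sets $A\in\mc D(M)$ in non-decreasing lexicographic order of the pairs $(y^A(E),|A|)$.

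Suppose that $B$ comes after $A$ and $B\cap C_A=\emptyset$. Lemma~\ref{lem:order} forces $y^B=y^A$, and then $B\subsetneq A$. This contradicts $|A|\le|B|$. So the pairs $(A,C_A)$ form a skew sequence. It has the required form by Lemma~\ref{lem:indep}, and its length is $\dim Z(M)$ by Proposition~\ref{prop:basis}.
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of equality in \eqref{eq:main}]
By \eqref{eq:standing}, the sum of a vector in $\mc A$ and a vector in $\mc C$ is at most $\mb n$. So Lemma~\ref{lem:generic} applies to each $P_{\mb a}=\mc A[\mb a]$. By (M4), Theorem~\ref{thm:matroids}, and Proposition~\ref{prop:dimension}, there is a skew sequence $\Sigma_{\mb a}$ in $N_J$ of length $\Phi(P_{\mb a},Q)$ with profiles in $P_{\mb a}$ and $Q$.

On the colors in $I$ we use the usual construction for a box; compare~\cite{MS,Ter}. Let $\mb b$ be the greatest element of $\mc C_I$, and identify $N_i$ with $[n_i]$. For a $b_i$-set $C^i$ of positive integers, put $A^i=[\max C^i]\setminus C^i$, where $\max\emptyset=0$. Consider all tuples $(C^i)_{i\in I}$ for which $\mb a=(|A^i|)_{i\in I}$ lies in $\mc A_I$. They fit into $N_I$, since $\max C^i=a_i+b_i\le n_i$. By \eqref{eq:kappa}, the number of tuples with a given $\mb a$ is $\sum_{\mb c\in\mc C_I}\kappa(\mb a,\mb c)$.

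If a $b_i$-set $\widetilde C^i$ avoids $A^i$, then each of its elements lies in $C^i$ or exceeds $\max C^i$. So either $\widetilde C^i=C^i$, or $\widetilde C^i$ has a larger sum of elements. Ordering the tuples by their total sum therefore gives a skew sequence of pairs $(A,C)$ in $N_I$.

Replace each such pair by the block of pairs $(A\cup A',C\cup C')$, where $(A',C')$ runs through $\Sigma_{\mb a}$. The result is a skew sequence with profiles in $\mc A$ and $\mc C$, and it attains \eqref{eq:Lbound}. Lemma~\ref{lem:skew} completes the proof.
\end{proof}

\section{Corollaries for uncolored weak saturation}\label{sec:uncolored}

\begin{proof}[Proof of Theorem~\ref{thm:uncolored}]
Two vertices from different parts of $K^k_{r_1,\dots,r_d}$ lie in a common edge. So, in any copy of this pattern in the host, the $d$ parts use pairwise disjoint sets of colors. Each part is then monochromatic. Hence the uncolored number equals $\cwsat(\host,\pats)$, where $\mc S$ consists of the $0/1$ vectors with $k$ ones and $\mc R$ consists of the permutations of $\mb r$. The set $P=\dn\mc S$ is a polymatroid.

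Assume that all $n_i\ge r_d$. The set $\mb n-\mc R$ lies in the polymatroid $Q$ with rank function
\[g(X)=\sum_{i\in X}n_i-(r_1+\dots+r_{|X|})=\sum_{i\in X}(n_i-r_d)+\sum_{j=1}^{d-1}(r_{j+1}-r_j)\min\{|X|,j\}.\]
The function $\min\{|X|,j\}$ is represented by $d$ generic lines in a $j$-dimensional space. Taking direct sums, we represent $Q$ by subspaces $U_i=V_i\oplus U'_i$. Here the $U'_i$ represent the last sum above, and the $V_i$ are further direct summands with $\dim V_i=n_i-r_d$. Grading $Z(P)$ by the degrees in the $V_i$, we obtain from Proposition~\ref{prop:dimension} that
\begin{equation}\label{eq:uncolored}
\Phi(P,Q)=\sum_{|X|\le k}\zeta_X\prod_{i\in X}(n_i-r_d),\qquad\text{where }\ \zeta_X=\dim\sum_{\substack{X'\subseteq[d]\setminus X\\|X'|\le k-|X|}}\ \prod_{i\in X'}U'_i.
\end{equation}

(a) Here $Q$ consists of the vectors $\mb c$ with $c_i\le n_i-t$ for all $i$ and with equality for at most $d-p$ indices. So $Q=\dn(\mb n-\mc R)$, and Theorem~\ref{thm:poly} applies. The $U'_i$ are generic lines in a space of dimension $d-p$. By Lemma~\ref{lem:generic}, the products of $j$ distinct lines out of $d-|X|$ are independent if $d-|X|\le d-p+j-1$, and they span the whole symmetric power otherwise. Thus $\zeta_X$ is the inner sum in the stated formula.

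(b) Put $\rho=r_1+\dots+r_{d-k+1}$ and $\gamma=(d-k+1)r_d-\rho$. The numbers $\zeta_X$ do not depend on $n$. We have $\zeta_X=1$ for $|X|=k$, and $\zeta_X=1+\gamma$ for $|X|=k-1$. By \eqref{eq:Lbound} with $I=\emptyset$ and by \eqref{eq:uncolored}, we get $L(P,\dn(\mb n-\mc R))\le L_0+O(n^{k-2})$, where
\[L_0=\binom dk(n-r_d)^k+\binom d{k-1}(1+\gamma)(n-r_d)^{k-1}.\]

We now construct a skew sequence of length $L_0$. Let $N'\subseteq N$ contain $n-r_d$ vertices of each color. We form a block of pairs for each $B\subseteq N'$ that has distinct colors and size $k-1$ or $k$.

If $|B|=k$, the block is the single pair $(B,N'\setminus B)$. If $|B|=k-1$, assign $r_1,\dots,r_{d-k+1}$ to the colors absent from $B$. In the color that receives $r_j$, choose $r_d-r_j$ vertices outside $N'$. Call all the chosen vertices $v_1,\dots,v_\gamma$. The block consists of $(B,(N'\setminus B)\cup\{v_1,\dots,v_\gamma\})$, followed by
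\[\big(B+v_j,\ (N'\setminus B)\cup\{v_{j+1},\dots,v_\gamma\}\big),\qquad j=1,\dots,\gamma.\]
List the blocks in non-decreasing order of $|B|$. A later set $B$ is never contained in an earlier one, so the sequence is skew, and its profiles are as required. Finally, $\binom dkn^k-L_0=\binom d{k-1}(\rho-1)n^{k-1}+O(n^{k-2})$, and Lemma~\ref{lem:skew} gives the result.
\end{proof}

\section{Hardness for arbitrary families}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from satisfiability. Take a CNF formula with variables $x_1,\dots,x_p$ and $p'$ non-empty clauses. The colors are the literals $x_j,\bar x_j$ and a color $z_j$ for each variable, and two colors $b_i,b'_i$ for each clause. Thus $d=3p+2p'$. Let $\mc S$ consist of the indicator vectors of the edges $x_jz_j$, $\bar x_jz_j$, and $b_ib'_i$. These edges form a forest on the colors.

Define the following sets of colors:
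\begin{itemize}
\item $K_0$ consists of all literals and all $b_i$;
\item $K_{i,\lambda}=K_0-\bar\lambda-b_i+b'_i$, for each literal $\lambda$ of clause $i$;
\item $K^j$ consists of $z_j$ and the literals of all variables other than $x_j$. We call these sets \emph{final}.
\end{itemize}
Let $\mb n=(2,\dots,2)$, and let $\mc R$ consist of the vectors $\mb n-1_K$ for all the sets $K$ above. Then \eqref{eq:standing} holds.

For down-sets of $0/1$ vectors, $q$ is the size of their intersection. Every color lies in some set $K$, and no $K$ contains an edge of the forest. So $q=d+1$. By Lemma~\ref{lem:skew}, it suffices to show that a skew sequence of length $d+1$ exists if and only if the formula is satisfiable.

Suppose that $\Lambda=\{\lambda_1,\dots,\lambda_p\}$ is the set of true literals in a satisfying assignment, with $\lambda_j\in\{x_j,\bar x_j\}$. Put $B=\{b_1,\dots,b_{p'}\}$, and identify each color with one of its vertices. Take the following pairs, in order:
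\begin{align*}
&(\emptyset,K_0);\\
&(\{\bar\lambda_j\},\ K_0\setminus\{\bar\lambda_1,\dots,\bar\lambda_j\})&&\text{for }j=1,\dots,p;\\
&(\{b_i\},\ (\Lambda\cup B)-b_i+b'_i),\quad(\{b_i,b'_i\},\ (\Lambda\cup B)-b_i)&&\text{for }i=1,\dots,p';\\
&(\{\lambda_j\},\ \Lambda-\lambda_j+z_j),\quad(\{\lambda_j,z_j\},\ \Lambda-\lambda_j)&&\text{for }j=1,\dots,p.
\end{align*}
This sequence is skew and has length $d+1$. Its profiles are allowed, since $(\Lambda\cup B)-b_i+b'_i\subseteq K_{i,\lambda}$ for any true literal $\lambda$ of clause $i$.

Conversely, take a skew sequence of length $d+1$. Label each $C_t$ by one of the sets $K$ that contains its colors. Call an index \emph{early} if it comes before all indices with a final label.

For $t\ge2$ the set $A_t$ is non-empty, so its colors lie in one component of the forest. We assign $t$ to that component. A component with $l$ colors receives at most $l$ indices. To see this, keep only the corresponding pairs and the pair $(\emptyset,C_1)$, delete all other colors, and apply \eqref{eq:Lbound} with $J=\emptyset$. Since there are $d$ indices in total, each clause receives exactly two and each variable exactly three.

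Let $t<t'$ be the indices of clause $i$. The set $A_{t'}$ meets $C_1,\dots,C_{t'-1}$, so all indices below $t'$ are early. Suppose that none of them has a label $K_{i,\lambda}$. Then none of these sets contains the color $b'_i$. So $A_{t'}$ meets both $C_1$ and $C_t$ in its only vertex $v$ of color $b_i$. The set $A_t$ also meets $C_1$ in a vertex of color $b_i$, and that vertex must be $v$. Hence $v\in A_t\cap C_t$, a contradiction. So every clause $i$ has an early label $K_{i,\lambda}$.

It remains to show that the literals in early labels are consistent. Suppose that two early indices have labels $K_{i,x_j}$ and $K_{i',\bar x_j}$. A later set $A_t$ assigned to the variable $x_j$ would need both colors $x_j$ and $\bar x_j$, which is impossible. So all three indices of this variable are early.

No early $C_t$ contains the color $z_j$. Hence, for each of the three indices $t$, the set $A_t$ has exactly one vertex colored by a literal, and this vertex lies in all of $C_1,\dots,C_{t-1}$. The set $C_1$ has at most two vertices with colors $x_j,\bar x_j$. So two indices $t<t'$ share the same vertex, and it lies in $A_t\cap C_t$. This contradiction shows that the literals in early labels extend to a satisfying assignment.
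\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have not found a formula for all $\mc S$ and $\mc R$. Theorem~\ref{thm:hard} excludes one that can be evaluated in polynomial time, unless $\mathrm P=\mathrm{NP}$. It does not exclude sums of exponential length such as $\Phi$.

For pairs of polymatroids, the one remaining hypothesis is that at least one of them is linear. We could not remove it, since the rank bound of Subsection~\ref{subsec:rank} depends on a representation.

\begin{question}
Does Theorem~\ref{thm:poly} hold when neither polymatroid is linear?
\end{question}

The permutations of $\mb r$ form an M-convex set only when the entries of $\mb r$ differ by at most one. For other patterns, our two bounds in Section~\ref{sec:uncolored} are only shown to agree up to $O(n^{k-2})$.

\begin{question}
What is the exact value of $\wsat(K^k_{n_1,\dots,n_d},K^k_{r_1,\dots,r_d})$ for $2\le k<d$ and arbitrary $\mb r$?
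\end{question}

\end{document}
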